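\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\begin{document}
\title{Integral Means for Weak Products of Dirichlet Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The space $H^1$ consists of the products of pairs of $H^2$ functions, and it also consists of the holomorphic functions with bounded integral means. Its analog for the Dirichlet space $\D$, the weak product $\D\odot\D$, is defined by imitating the first description. We show that it also has a description of the second kind, once points of the circle are replaced by paths. Let $X_t$ be the Cauchy process on the circle, started uniformly, and let $\tau$ be an independent exponential time. Then a holomorphic function $h$ is in $\D\odot\D$ exactly if
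\[
\sup_{\rho<1}\ \E\left|\int_0^\tau (zh)'(\rho X_t)\,dt\right|<\infty .
\]
The exponential means describe the dual space $\X$, and the $p$th means describe the interpolation spaces between the two. These results, and an atomic decomposition, answer questions of Arcozzi, Rochberg, Sawyer and Wick \cite{ARSW2}. We prove the result on weak products, with absolute constants, for every Dirichlet space with a superharmonic weight. We then use it to extend the Nehari--Fefferman description of bounded Hankel forms to all of those spaces.

The next two sections introduce the spaces and the processes. The main theorem is in Section \ref{means}, and the three sections after it contain its consequences. We end with a few questions.

\section{Background}

We write $m$ for normalized arc length on the circle $\T$ and set $P_w(\zeta)=(1-|w|^2)/|\zeta-w|^2$. Functions on $\T$ are identified with their Poisson integrals on the disk $\DD$. We call a holomorphic function \emph{smooth} if it is holomorphic near $\overline{\DD}$; the dilates $h_\rho(z)=h(\rho z)$, $\rho<1$, are examples. The constants implied by $\lesssim$ and $\sim$ depend at most on the exponents $p,q,s$.

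The Dirichlet space is normed by $\|\sum a_nz^n\|_\D^2=\sum(n+1)|a_n|^2$. The harmonic Dirichlet space $\W$ consists of the $u\in L^2(m)$ with $\sum(|n|+1)|\hat u(n)|^2<\infty$. For a Hilbert space $\HH$ of holomorphic functions, $\HH\odot\HH$ is the space of $h$ for which
\[
\|h\|_{\HH\odot\HH}=\inf\Big\{\sum_1^\infty\|f_k\|_\HH\|g_k\|_\HH:\ h=\sum_1^\infty f_kg_k\Big\}
\]
is finite. The space $\X$ is defined by the norm
\[
\|b\|_\X=|b(0)|+\sup\Big\{\Big(\int_\DD|fb'|^2dxdy\Big)^{1/2}:\|f\|_\D\le1\Big\}.
\]
Rotation invariance and Fatou's lemma give $\|b\|_\X=\sup_\rho\|b_\rho\|_\X$. We set $\HH^1=\D\odot\D$ and, for $1<p<\infty$, we let $\HH^p$ be the complex interpolation space $[\D\odot\D,\X]_{1-1/p}$.

The following theorem collects the earlier results closest to ours. Duality refers to the inner product of $\D$.

\begin{theorem}\label{known}
We have
\begin{enumerate}
\item $(\D\odot\D)^*=\X$,
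\item $\HH^2=\D$ and $(\HH^p)^*=\HH^{p'}$ for $1<p<\infty$,
\item $\D\odot\D$ consists of the $H^1$ functions whose boundary values are in $\W\odot\W$,
\item each $h\in\D\odot\D$ is a product $fg$ with $\|f\|_\D\|g\|_\D=\|h\|_{\D\odot\D}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof discussion]
The first statement is the main result of \cite{ARSW1}. Its counterpart for $\W$ is due to Maz'ya and Verbitsky \cite{MV}. Richter and Sundberg \cite{RS2} showed that the two are equivalent and proved (3). The scale $\HH^p$ was proposed in \cite{ARSW2} and was developed by Aleman, Hartz, McCarthy and Richter in \cite{AHMR}, where (2) is proved. Item (4) is due to Jury and Martin \cite{JM}, with the exact constant supplied by Hartz \cite{H}.
\end{proof}

None of this is used before Section \ref{dir}.

We turn to the weighted spaces. For $w\in\DD$ and $u\in L^2(m)$ set
\[
D_w(u)=\int\frac{|u(\zeta)-u(w)|^2}{|\zeta-w|^2}\,dm(\zeta).
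\]
Thus $(1-|w|^2)D_w(u)$ is the variance of $u$ with respect to $P_w\,dm$. By the mean value property, $H^2$ and $L^2\ominus H^2$ are orthogonal for each of the forms $D_w$. If $f=a+(z-w)g$ with $g\in H^2$ then $D_w(f)=\|g\|_{H^2}^2$. For $w\in\T$ we take this as the definition, with $D_w(f)=\infty$ if there is no such $g$. For $f\in H^2$ and $|w|\le 1$ one has
\begin{equation}\label{area}
D_w(f)=\int_\DD|f'(z)|^2\omega(z,w)\,dxdy,\qquad
\omega(z,w)=\frac{2}{\pi(1-|w|^2)}\log\left|\frac{1-\bar wz}{z-w}\right|,
\end{equation}
where for $w\in\T$ the kernel is given its limiting value $P_z(w)/\pi$. This is the Littlewood--Paley identity if $|w|<1$; for $|w|=1$ see \cite{RS1}.

Given a finite positive measure $\mu$ on $\overline\DD$, the Hilbert space $\D(\mu)$ is defined by
\[
\|f\|_\mu^2=\|f\|_{H^2}^2+\int D_w(f)\,d\mu(w)=|f(0)|^2+\int_\DD|f'|^2\omega_\mu\,dxdy ,
\]
where $\omega_\mu=\int\omega(\cdot,w)\,d(\delta_0+\mu)(w)$. These spaces were introduced by Richter \cite{R} for measures on $\T$ and by Aleman \cite{A} in general. They are the Dirichlet spaces with positive superharmonic weights. We have $\D(0)=H^2$ and $\D(m)=\D$, with equal norms.

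Let $\mu_r$ be the image of $\mu$ under $w\mapsto rw$. We need the following standard facts.

\begin{lemma}\label{limit}
We have
\begin{enumerate}
\item $\|f_r\|_\mu\le\|f\|_{\mu_r}\le2\|f\|_\mu$, and the polynomials are dense in $\D(\mu)$.
\item $\omega_{\mu_r}\to\omega_\mu$ in $L^1(dxdy)$ as $r\to1$.
\item Suppose $r_n\le1$, $r_n\to1$, $f_n\to f$ locally uniformly, and $\|f_n\|_{\mu_{r_n}}$ is bounded. Then $\|f\|_\mu\le\liminf\|f_n\|_{\mu_{r_n}}$, and $\langle h,f_n\rangle_{\mu_{r_n}}\to\langle h,f\rangle_\mu$ for every polynomial $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition gives $D_w(f_r)\le D_{rw}(f)$. If $f=a+(z-w)g$ and $r<1$ then
\[
\frac{f-f(rw)}{z-rw}=g-(1-r)w\,\frac{g-g(rw)}{z-rw},
\]
and the last quotient has $H^2$ norm at most $\|g\|_{H^2}/(1-r)$. Hence $D_{rw}(f)\le4D_w(f)$. It follows that $f_r\to f$ weakly in $\D(\mu)$, and $f_r$ is the limit of its Taylor polynomials. This proves (1).

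The functions $\omega(\cdot,w)$ are positive, have integral one, and depend continuously on $w$ pointwise. Hence they depend continuously on $w$ in $L^1$, which gives (2). For (3), pass to the limit in the integrals over $|z|<s$, and note that by (2) the integral of $\omega_{\mu_{r_n}}$ over $|z|>s$ tends to $0$ as $s\to1$, uniformly in $n$.
\end{proof}

\section{Paths}

We use two kinds of Markov process $X_t$ on $\T$. The \emph{Cauchy process}, started at $\zeta$, has distribution $P_{e^{-t}\zeta}\,dm$ at time $t$. If $\mu$ has compact support in $\DD$ then the \emph{$\mu$-chain} moves as follows. While at $\zeta$ it selects a \emph{station} $w$ at rate $|\zeta-w|^{-2}d\mu(w)$. On doing so it jumps at once to a point of $\T$ with distribution $P_w\,dm$. The rate of jumps from $\zeta$ to $\eta$ is $j(\zeta,\eta)\,dm(\eta)$ where, in the two cases,
\[
j(\zeta,\eta)=\frac{2}{|\zeta-\eta|^2},\qquad j(\zeta,\eta)=\int\frac{1-|w|^2}{|\zeta-w|^2|\eta-w|^2}\,d\mu(w).
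\]

We kill the process at an independent exponential time $\tau$ of mean one. The symbol $\E_\zeta$ refers to the process started at $\zeta$, while $\PP$ and $\E$ refer to the process started with distribution $m$. We write $\E^\mu$ when the chain needs to be specified. Because $j$ is symmetric, $X$ is stationary under $\PP$ and the law of the path on $[0,\tau]$ is unchanged by time reversal. For a chain this remains true when the stations are recorded, since the integrand defining $j$ is itself symmetric.

The killed process has generator $-A$, where
\[
Au(\zeta)=u(\zeta)+\int(u(\zeta)-u(\eta))\,j(\zeta,\eta)\,dm(\eta).
\]
For a chain, $A$ is bounded on each $L^p(m)$. For the Cauchy process the integral is a principal value, $A\zeta^n=(|n|+1)\zeta^n$, and $Ah=(zh)'$ for smooth holomorphic $h$. Write $\delta u=u(\zeta)-u(\eta)$ and $dJ=j\,dm\,dm$. The quadratic form of $A$ is
\[
\EE(u)=\int|u|^2dm+\frac12\int|\delta u|^2dJ ,
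\]
and $\EE(u,v)$ denotes the associated inner product. For the Cauchy process this is the inner product of $\W$. For the $\mu$-chain $\EE(u)=\|u\|_2^2+\int D_w(u)\,d\mu(w)$. In both cases $H^2$ and $L^2\ominus H^2$ are $\EE$-orthogonal, and $\EE(f)=\|f\|_\mu^2$ for $f\in H^2$, with $\mu=m$ for the Cauchy process.

A \emph{test function} is a bounded Borel function in the case of a chain, and a $C^2$ function in the case of the Cauchy process. For a test function $u$ define
\[
Bu=\int_0^\tau Au(X_t)\,dt .
\]
This random variable is our substitute for a boundary value. It is the final value of the martingale
\[
M_t=u(X_t)1_{\{t<\tau\}}+\int_0^{t\wedge\tau}Au(X_s)\,ds ,
\]
so there is a Poisson formula, $u(\zeta)=\E_\zeta Bu$. Let $M^*(u)=\sup_t|M_t|$. The quadratic variation of $M$ is
\[
S(u)^2=|u(X_0)|^2+\sum_{0<t<\tau}|u(X_t)-u(X_{t-})|^2+|u(X_\tau)|^2 .
\]
The martingale isometry and Davis's inequality \cite[Ch.\ VII]{DM} give
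\begin{equation}\label{davis}
\E|Bu|^2=\E S(u)^2=2\EE(u),\qquad \E|Bu|\le\E M^*(u)\sim\E S(u).
\end{equation}
Since $\E|Bu|\le\|Au\|_1$, for a chain $B$ extends to a bounded map of $L^1(m)$ into $L^1(\PP)$.

The first lemma uses the forward and backward martingales of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{product}
For test functions $u,v$ we have $\E S(uv)\le10\,\EE(u)^{1/2}\EE(v)^{1/2}$.
\end{lemma}

\begin{proof}
Let $u^*=\sup_{t<\tau}|u(X_t)|$ and let $\check M$ be the martingale built from $u$ and the reversed path. If $0<t<\tau$ is not a jump time then $M_t+\check M_{\tau-t}=2u(X_t)+Bu$. Doob's inequality therefore gives $\|u^*\|_2\le\frac52\|Bu\|_2$. Now use $S(uv)\le u^*S(v)+v^*S(u)$ and \eqref{davis}.
\end{proof}

If $\Phi$ is a function of the killed path, let $\Phi_t$ be its value on the part of the path after time $t$, with $\Phi_t=0$ for $t\ge\tau$.

\begin{lemma}\label{energy}
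Suppose that $\Phi\ge0$, that $\Phi_t$ is nonincreasing in $t$, and that $v(\zeta)=\E_\zeta\Phi$ is bounded. Then $\EE(v^{s/2})\lesssim\E\Phi^s$ for $1<s<\infty$.
\end{lemma}

\begin{proof}
For real $f,g\in L^2(m)$ set
\begin{align*}
\EE_\varepsilon(f,g)&=\frac1{1-e^{-\varepsilon}}\int(f-e^{-\varepsilon A}f)\,g\,dm\\
&=\int fg\,dm+\frac{\E\,[(f(X_\varepsilon)-f(X_0))(g(X_\varepsilon)-g(X_0))]}{2(e^\varepsilon-1)} .
\end{align*}
By the spectral theorem $\EE_\varepsilon(f,f)\to\EE(f)\le\infty$ as $\varepsilon\to0$. The elementary Stroock--Varopoulos inequality $(x^{s/2}-y^{s/2})^2\le\frac{s^2}{4(s-1)}(x-y)(x^{s-1}-y^{s-1})$ gives
\[
\EE_\varepsilon(v^{s/2},v^{s/2})\lesssim\EE_\varepsilon(v,v^{s-1}).
\]
Let $\mathcal F_t$ be the filtration of the killed process and put $Y_k=v(X_{k\varepsilon})1_{\{k\varepsilon<\tau\}}$. By the Markov property $Y_k=\E[\Phi_{k\varepsilon}|\mathcal F_{k\varepsilon}]\le\E[\Phi|\mathcal F_{k\varepsilon}]$, and
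\[
\E\,[Y_k^{s-1}(\Phi_{k\varepsilon}-\Phi_{(k+1)\varepsilon})]=e^{-k\varepsilon}\int v^{s-1}(v-e^{-\varepsilon A}v)\,dm .
\]
Summing over $k\ge0$ and using the inequalities of H\"older and Doob, we find
\[
\EE_\varepsilon(v,v^{s-1})\le\E\,[(\sup_kY_k)^{s-1}\Phi]\lesssim\E\Phi^s.\qedhere
\]
\end{proof}

\section{Integral Means}\label{means}

In the next two theorems the norm of a function which is not in the space is $\infty$.

\begin{theorem}\label{main}
For the Cauchy process and every holomorphic $h$ on $\DD$ we have
\[
\|h\|_{\D\odot\D}\sim\sup_{\rho<1}\E|Bh_\rho|\sim\sup_{\rho<1}\E M^*(h_\rho)\sim\sup_{\rho<1}\E S(h_\rho).
\]
If these quantities are finite then $Bh_\rho$ has a limit $Bh$ in $L^1(\PP)$. The map $B$ is an isomorphism of $\D\odot\D$ onto a closed subspace of $L^1(\PP)$.
\end{theorem}

We obtain this from a result about all the spaces $\D(\mu)$. The constants in it do not depend on $\mu$.

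\begin{theorem}\label{general}
Let $\mu$ be a finite positive measure on $\overline\DD$.
\begin{enumerate}
\item For every $h\in H^1$,
\[
\|h\|_{\D(\mu)\odot\D(\mu)}\sim\sup_{r<1}\E^{\mu_r}|Bh|\sim\liminf_{r\to1}\E^{\mu_r}|Bh| .
\]
\item Suppose $\mu$ is rotation invariant and write $\|z^n\|_\mu^2=1+\gamma(n)$. There is a L\'evy process $X$ on $\T$, with $X_0$ uniform, such that $\E(X_t\bar X_0)^n=e^{-t\gamma(|n|)}$. For every holomorphic $h=\sum a_nz^n$,
\[
\|h\|_{\D(\mu)\odot\D(\mu)}\sim\sup_{\rho<1}\E\left|\int_0^\tau\sum(1+\gamma(n))a_n\rho^nX_t^n\,dt\right| .
\]
\end{enumerate}
\end{theorem}

Lemma \ref{product} will bound the means by the norm. For the converse we need three lemmas. The first factors $h$ with the help of a real majorant, the second produces the majorant from the square function, and the third controls the square function by $Bh$.

\begin{lemma}\label{factor}
Consider either kind of process. Suppose $h\in H^1$, $U\ge0$, and $|h|\le U^2$ a.e.\ on $\T$. Set $\kappa=|\delta h|/(U(\zeta)+U(\eta))$ and suppose $I=\EE(U)+\int\kappa^2dJ$ is finite. Then $h=fg$ with $f,g\in H^2$ and $\EE(f)+\EE(g)\lesssim I$.
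\end{lemma}

\begin{proof}
Assume $h\ne0$. Let $f$ be the function in $H^2$ with real part $U$ and $f(0)>0$. The orthogonality of $H^2$ and $L^2\ominus H^2$ gives $\EE(f)\le4\EE(U)$. Having positive real part, $f$ is outer. Thus $g=h/f$ is in the Smirnov class, and $|g|\le U$ on $\T$, so $g\in H^2$.

By symmetry it is enough to estimate $\delta g$ when $|f(\zeta)|\le|f(\eta)|$. In that case $U(\zeta)+U(\eta)\le2|f(\eta)|$ and $|h(\zeta)|\le|f(\zeta)f(\eta)|$. Hence
\[
|\delta g|\le\frac{|\delta h|}{|f(\eta)|}+\frac{|h(\zeta)|\,|\delta f|}{|f(\zeta)f(\eta)|}\le2\kappa+|\delta f| .\qedhere
\]
\end{proof}

\begin{lemma}\label{majorant}
For the $\mu$-chain, every smooth holomorphic $h$ is a product $fg$ with $\|f\|_\mu^2+\|g\|_\mu^2\lesssim\E S(h)$.
\end{lemma}

\begin{proof}
Set
\[
R^2=\sum_{0<t<\tau}|h(X_t)-h(X_{t-})|^2,\qquad v(\zeta)=\E_\zeta R^{1/2}.
\]
The function $v$ is bounded because $h$ and the jump rate are. Lemma \ref{energy} with $\Phi=R^{1/2}$ and $s=2$ gives $\EE(v)\lesssim\E R$.

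Next we look at the path from one of its jumps. Jumps from $\zeta$ to $\eta$ at a time $t<\tau$ occur with intensity $e^{-t}dt\,dJ$. Given such a jump, the future is a killed path started at $\eta$. By reversibility the past, read backward, is an independent path of duration $t$ started at $\zeta$. Since $e^{-t}dt$ is the law of $\tau$, integration in $t$ turns the past into a killed path started at $\zeta$. Write $R$ as the sum over the jumps of $|h(X_t)-h(X_{t-})|^2/R$, omitting zero terms. We obtain
\[
\E R=\int|\delta h|^2\ \E\big[(R_\zeta^2+|\delta h|^2+R_\eta^2)^{-1/2}\big]\,dJ ,
\]
where $R_\zeta$ and $R_\eta$ are the values of $R$ on independent paths started at $\zeta$ and $\eta$. The quantity in brackets is at least $(R_\zeta^{1/2}+|\delta h|^{1/2}+R_\eta^{1/2})^{-2}$. Jensen's inequality now gives
\begin{equation}\label{palm}
\int\frac{|\delta h|^2}{(v(\zeta)+|\delta h|^{1/2}+v(\eta))^2}\,dJ\le\E R .
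\end{equation}

Let $U=(v^2+|h|)^{1/2}$ and define $\kappa$ as in Lemma \ref{factor}. The denominator in \eqref{palm} is at most $2(U(\zeta)+U(\eta))^2$, so $\int\kappa^2dJ\le2\E R$. Also
\[
|\delta U|=\frac{|\delta(U^2)|}{U(\zeta)+U(\eta)}\le|\delta v|+\kappa ,
\]
and hence $\EE(U)\lesssim\E R+\|h\|_1\le2\E S(h)$. Lemma \ref{factor} completes the proof.
\end{proof}

The next lemma depends on analyticity. Its proof adapts the method used by Bourgain \cite{B} for Hardy martingales; see also \cite{Ga}. Our martingale is not a Hardy martingale, because only the second half of each jump, from the station to the circle, is analytic. We recover the first half by reversing time.

\begin{lemma}\label{square}
For the $\mu$-chain and smooth holomorphic $h$ we have $\E S(h)\lesssim\E|Bh|$.
\end{lemma}

\begin{proof}
We start with a form of Bourgain's inequality. For $F\in H^1$, with $0/0=0$,
\begin{equation}\label{convex}
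\int\frac{|F-F(0)|^2}{|F(0)|+|F-F(0)|}\,dm\le4\,(\|F\|_1-|F(0)|).
\end{equation}
This is clear if $F(0)=0$, so suppose $F(0)=1$. Write $F=F_1F_2$ with $|F_1|=|F_2|$ on $\T$ and $F_1(0),F_2(0)>0$. Since $F_1(0)+F_2(0)\ge2$,
\[
\|F_1-1\|_2^2+\|F_2-1\|_2^2\le2(\|F\|_1-1).
\]
With $x=|F_1-1|+|F_2-1|$ we have $|F-1|\le x+x^2/4$. Therefore the integrand in \eqref{convex} is at most $x^2$, and \eqref{convex} follows.

Let $\zeta_0,\dots,\zeta_N$ be the positions occupied before time $\tau$. Let $t_k$ be the time of arrival at $\zeta_k$, and let $w_k$ be the station between $\zeta_{k-1}$ and $\zeta_k$. Set
\[
d_0=h(\zeta_0),\qquad d_k=h(\zeta_k)-h(w_k),\qquad\sigma^2=\sum_0^N|d_k|^2 .
\]
For the reversed path $\sigma^2$ becomes $\check\sigma^2=|h(\zeta_N)|^2+\sum_1^N|h(\zeta_{k-1})-h(w_k)|^2$. The triangle inequality gives $S(h)\le\sigma+\check\sigma$, and so
\begin{equation}\label{half}
\E S(h)\le2\E\sigma<\infty .
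\end{equation}

For $k>N$ put $t_k=\tau$ and $d_k=0$. Let $Z_k=M_{t_k}$ and $Y_k=Z_k-d_k$; thus $Y_0=0$. By optional stopping, $Z_k$ is a uniformly integrable martingale with final value $Bh$. Fix $k\ge1$ and condition on everything up to time $t_k$, including the station $w_k$, except the landing point $\zeta_k$. This determines $Y_k$ and whether $k\le N$. If $k\le N$, the conditional law of $Z_k$ is the law under $m$ of
\[
F=Y_k+h\circ\varphi-h(w_k),
\]
where $\varphi$ is an automorphism of $\DD$ with $\varphi(0)=w_k$. In particular $Y_k$ is the conditional expectation of $Z_k$, so $\E|Y_k|\ge\E|Z_{k-1}|$. By \eqref{convex},
\[
\E\frac{|d_k|^2}{|Y_k|+|d_k|}\le4(\E|Z_k|-\E|Z_{k-1}|).
\]
For $k=0$ the left side equals $\E|Z_0|$. We sum over $k$ and use $|Y_k|+|d_k|\le M^*(h)+2\sigma$ to obtain
\[
\E\frac{\sigma^2}{M^*(h)+2\sigma}\le4\E|Bh| .
\]
By the Cauchy--Schwarz inequality, \eqref{davis} and \eqref{half},
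\[
(\E\sigma)^2\le4\E|Bh|\ \E(M^*(h)+2\sigma)\lesssim\E|Bh|\ \E\sigma .
\]
A second use of \eqref{half} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
First suppose that $\mu$ has compact support in $\DD$. Then $\D(\mu)$ is $H^2$ with an equivalent norm, and $B$ is continuous on $L^1(m)$. Hence Lemma \ref{product} and \eqref{davis} give
\begin{equation}\label{upper}
\E^\mu|Bh|\lesssim\|h\|_{\D(\mu)\odot\D(\mu)} .
\end{equation}
Given $h\in H^1$, apply Lemmas \ref{majorant} and \ref{square} to $h_\rho$ and let $\rho\to1$. The factors form normal families, so by Lemma \ref{limit}(3) there is a factorization
\begin{equation}\label{lower}
h=fg,\qquad\|f\|_\mu^2+\|g\|_\mu^2\lesssim\E^\mu|Bh| .
\end{equation}

Now let $\mu$ be arbitrary. By \eqref{upper} for $\mu_r$ and Lemma \ref{limit}(1), the supremum in (1) is dominated by the norm. If the lower limit is finite, apply \eqref{lower} to $\mu_{r_n}$ along a sequence on which it is attained. Normal families and Lemma \ref{limit}(3) then give $h=fg$ with $\|f\|_\mu^2+\|g\|_\mu^2$ dominated by the lower limit. This proves (1).

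If $\mu$ is rotation invariant then the monomials are orthogonal and $\gamma(n)=\int\sum_{k<n}|w|^{2k}d\mu$. The $\mu_r$-chain is a L\'evy process whose exponent $\gamma_r(|n|)$ is given by the same formula for $\mu_r$. As $r\to1$, $\gamma_r(n)$ increases to $\gamma(n)\le n\mu(\overline\DD)$. Hence the finite dimensional distributions of the chains converge to those of a L\'evy process $X$ with exponent $\gamma$.

Let $h$ be smooth and put $V=\sum(1+\gamma(n))a_nz^n$. The functions $Ah$ for the $\mu_r$-chains converge uniformly to $V$. For all the chains, and for $X$,
\[
\E|V(X_t)-V(X_s)|^2\le2|t-s|\sum\gamma(n)|\hat V(n)|^2 .
\]
Conditioning on $\tau$ and replacing the time integrals by Riemann sums, we conclude that $\E^{\mu_r}|Bh|\to\E|\int_0^\tau V(X_t)\,dt|$. Thus this last mean is comparable to the norm of $h$, and it dominates $\|f\|_\mu^2+\|g\|_\mu^2$ for some factorization $h=fg$.

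For general $h$ we apply this to $h_\rho$. Dilation is contractive on $\D(\mu)$, hence on the weak product, and that gives one inequality in (2). Normal families give the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\mu=m$ we have $\gamma(n)=n$, and the process in Theorem \ref{general}(2) is the Cauchy process. This gives the first equivalence. Since $S$ is subadditive, Lemma \ref{product} gives $\E S(h_\rho)\lesssim\|h\|_{\D\odot\D}$, and the other equivalences follow from \eqref{davis}. Finally, if $h\in\D\odot\D$ then $h_\rho\to h$ in norm, so $Bh_\rho$ converges in $L^1(\PP)$.
\end{proof}

When $\mu=0$ the path does not move, $Bh=\tau h(X_0)$, and Theorem \ref{general} reduces to $H^2\odot H^2=H^1$. The exponents $\gamma(n)=n^\alpha$, $0<\alpha<1$, give the standard weighted Dirichlet spaces, and the process is then the symmetric stable process. The last two expressions in Theorem \ref{main} correspond to the Brownian maximal function and square function descriptions of $H^1$; see \cite{BGS}.

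\section{Hankel Forms}

\subsection{Superharmonic Weights}

For $b\in\D(\mu)$ the Hankel form $H_b(f,g)=\langle fg,b\rangle_\mu$ is defined on polynomials. We write $\|H_b\|$ for its norm on $\D(\mu)\times\D(\mu)$, and we set
\[
\|b\|_{\X(\mu)}=|b(0)|+\sup\Big\{\Big(\int_\DD|fb'|^2\omega_\mu\,dxdy\Big)^{1/2}:\|f\|_\mu\le1\Big\}.
\]
By Fatou's lemma it is enough to take the supremum over polynomials. We have $\X(0)=BMOA$ and $\X(m)=\X$.

\begin{theorem}\label{hankel}
For every finite positive measure $\mu$ on $\overline\DD$ and every $b\in\D(\mu)$ we have $\|H_b\|\sim\|b\|_{\X(\mu)}$, with absolute constants.
\end{theorem}

\begin{proof}
The estimate $\|H_b\|\le2\|b\|_{\X(\mu)}$ follows from the product rule and the Cauchy--Schwarz inequality.

For the converse we first consider a $\mu$-chain and a random variable $\Psi$ with $|\Psi|\le1$. There is a function $\psi$ on $\T$, with $|\psi|\le1$, such that
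\[
\int V\bar\psi\,dm=\E\Big[\bar\Psi\int_0^\tau V(X_t)\,dt\Big],\qquad V\in L^1(m).
\]
Thus $\EE(u,\psi)=\E[\bar\Psi Bu]$. Let $c$ be the projection of $\psi$ onto $H^2$. Then $\langle h,c\rangle_\mu=\E[\bar\Psi Bh]$ for $h\in H^2$. We claim that
\begin{equation}\label{claim}
\|c\|_{\X(\mu)}\lesssim1 .
\end{equation}

For bounded real $u$ we have the identity
\[
|\delta(u\psi)|^2=\operatorname{Re}\big(\delta(u^2\psi)\overline{\delta\psi}\big)+\operatorname{Re}\big(\psi(\zeta)\overline{\psi(\eta)}\big)(\delta u)^2 .
\]
Together with \eqref{davis} and Lemma \ref{product} it gives
\[
\EE(u\psi)\le\E|B(u\cdot u\psi)|+\EE(u)\lesssim\EE(u)^{1/2}\EE(u\psi)^{1/2}+\EE(u).
\]
All terms are finite, so $\EE(u\psi)\lesssim\EE(u)$. Taking real and imaginary parts extends this to bounded complex $u$.

Let $f$ be a polynomial and $w\in\DD$. By \eqref{area},
\[
\int_\DD|fc'|^2\omega(\cdot,w)\,dxdy\le2|f(w)|^2D_w(c)+2\int_\DD|f-f(w)|^2|c'|^2\omega(\cdot,w)\,dxdy .
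\]
We have $c'=\partial\psi$. Recall that if $\psi$ is harmonic and $|\psi|\le1$ then $|\nabla\psi|^2\log(1/|z|)\,dxdy$ is a Carleson measure for $H^2$, with an absolute bound \cite[Ch.\ VI]{G}. After a M\"obius change of variable this shows that the last integral is $\lesssim D_w(f)$. Also $D_w(c)\le D_w(\psi)$, and writing $f(w)\psi=f\psi-(f-f(w))\psi$ we see that
\[
|f(w)|D_w(\psi)^{1/2}\le D_w(f\psi)^{1/2}+D_w(f)^{1/2}.
\]
Integrating in $w$ against $\delta_0+\mu$ we obtain
\[
\int_\DD|fc'|^2\omega_\mu\,dxdy\lesssim\EE(f\psi)+\EE(f)\lesssim\|f\|_\mu^2 .
\]
Since $|c(0)|\le1$, this proves \eqref{claim}.

Now let $\mu$ be arbitrary and let $K$ be the unit ball of $\X(\mu)$. It is a closed, bounded, convex, balanced subset of $\D(\mu)$. Fix a polynomial $h$. Applying \eqref{claim} to the $\mu_r$-chain, with $\Psi$ the sign of $Bh$, we find functions $c^{(r)}$ with
\[
\|c^{(r)}\|_{\X(\mu_r)}\lesssim1,\qquad\langle h,c^{(r)}\rangle_{\mu_r}=\E^{\mu_r}|Bh| .
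\]
Along a sequence $r_n\to1$ they converge locally uniformly to a function $c$. By Lemma \ref{limit}, $\|c\|_{\X(\mu)}\lesssim1$ and the inner products converge to $\langle h,c\rangle_\mu$. Theorem \ref{general} therefore gives
\[
\|h\|_{\D(\mu)\odot\D(\mu)}\lesssim\sup_{c\in K}|\langle h,c\rangle_\mu| .
\]

Finally suppose $\|H_b\|\le1$. That bound extends from polynomials to smooth functions. If $h=\sum f_kg_k$ then $h_\rho=\sum(f_k)_\rho(g_k)_\rho$, uniformly near $\overline\DD$. By Lemma \ref{limit}(1), $|\langle h_\rho,b\rangle_\mu|\le4\sum\|f_k\|_\mu\|g_k\|_\mu$. Letting $\rho\to1$ we find that
\[
|\langle h,b\rangle_\mu|\le C\sup_{c\in K}|\langle h,c\rangle_\mu|
\]
with an absolute constant $C$. This holds for polynomials, hence for all $h\in\D(\mu)$. The Hahn--Banach theorem now shows that $b\in CK$.
\end{proof}

For $\mu=0$ this is the combination of Nehari's theorem and Fefferman's theorem. For $\mu=m$ it is the theorem of \cite{ARSW1}, here obtained without capacities. Related results for Besov spaces with B\'ekoll\'e weights are in \cite{CF}.

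\subsection{The Dirichlet Space}\label{dir}

From now on $X$ is the Cauchy process. For $\Psi\in L^p(\PP)$, $p>1$, define
\[
\Pi\Psi(z)=\E\Big[\Psi\int_0^\tau\frac{dt}{1-z\bar X_t}\Big].
\]
Computing with monomials and using \eqref{davis}, we find that for smooth $h$
\begin{equation}\label{adjoint}
\langle h,\Pi\Psi\rangle_\D=\E[\bar\Psi Bh],\qquad\Pi Bh=2h .
\end{equation}
We write $\|Y\|_{\exp}=\inf\{\lambda>0:\E e^{|Y|/\lambda}\le2\}$. For $\zeta\in\T$ the quantity $D_\zeta(b)$ measures the oscillation of $b$ near $\zeta$. Its total along the path is
\[
\Gamma(b)=\int_0^\tau D_{X_t}(b)\,dt .
\]

\begin{theorem}\label{X}
For every holomorphic $b$ on $\DD$ the following quantities are comparable:
\begin{enumerate}
\item $\|b\|_\X$,
\item $\inf\{\|\Psi\|_\infty:b=\Pi\Psi\}$,
\item $\sup_\rho\|Bb_\rho\|_{\exp}$,
\item $|b(0)|+\sup_\rho\|\Gamma(b_\rho)\|_{\exp}^{1/2}$.
\end{enumerate}
\end{theorem}

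For a continuous function $V$ on $\T$ let
\[
\|V\|_*=\sup\Big\{\Big|\int Vuv\,dm\Big|:\EE(u)\le1,\ \EE(v)\le1\Big\}.
\]
The first of the next two lemmas is an instance of the known relation between exponential moments and form bounds; see \cite{T}. The second is also essentially known; compare \cite{MV} and \cite{RS2}. We include the short proofs.

\begin{lemma}\label{kac}
We have $\|\int_0^\tau V(X_t)\,dt\|_{\exp}\sim\|V\|_*$.
\end{lemma}

\begin{proof}
We may assume that $V$ is real and nonzero. The operator $Ku=A^{-1}(Vu)$ is compact and self-adjoint on $\W$, and $\|K\|=\|V\|_*$. Kac's moment formula \cite{FP}, which is an iteration of the Markov property, states that
\[
\E\Big(\int_0^\tau V(X_t)\,dt\Big)^n=n!\int K^n1\,dm=n!\,\EE(K^n1,1).
\]
Hence the integral is distributed as $\tau\xi$, where $\xi$ is independent of $\tau$ and its law is the spectral measure of $K$ at the unit vector $1$.

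Replacing $V$ by $-V$ if necessary, we may assume that $\|K\|$ is an eigenvalue. An eigenfunction $u$ maximizes $\int V|u|^2dm/\EE(u)$. So does $|u|$, which is therefore also an eigenfunction, and $\EE(|u|,1)=\int|u|\,dm>0$. Thus $\xi=\|K\|$ with positive probability. It follows that $\E e^{\tau|\xi|/\lambda}$ is infinite for $\lambda\le\|K\|$ and is at most $2$ for $\lambda\ge2\|K\|$.
\end{proof}

\begin{lemma}\label{forms}
For smooth $b$ we have $\|Ab\|_*\sim\|b\|_\X\sim|b(0)|+\|D_{(\cdot)}(b)\|_*^{1/2}$.
\end{lemma}

\begin{proof}
Since $H_b(f,g)=\int fg\,\overline{Ab}\,dm$, Theorem \ref{hankel} gives $\|b\|_\X\lesssim\|Ab\|_*$. For harmonic polynomials $u,v$, Green's formula gives
\[
\int uv\,\overline{Ab}\,dm=\int uv\bar b\,dm+\frac1{2\pi}\int_\DD(u\nabla v+v\nabla u)\cdot\nabla\bar b\,dxdy .
\]
Both terms are $\lesssim\|b\|_\X\EE(u)^{1/2}\EE(v)^{1/2}$. For the first use $\W\subset L^4$, and for the second split $u$ and $v$ into holomorphic and antiholomorphic parts.

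The same splitting shows that it is enough to test $D_{(\cdot)}(b)$ on $f\in\D$. By \eqref{area} and the symmetry of Green's function,
\begin{align*}
\pi\int|f(\zeta)|^2D_\zeta(b)\,dm(\zeta)&=\int_\DD|b'|^2\big(|f|^2+(1-|z|^2)D_z(f)\big)\,dxdy\\
&=\int_\DD|fb'|^2dxdy+\int_\DD|f'|^2(1-|z|^2)D_z(b)\,dxdy .
\end{align*}
M\"obius invariance of the Dirichlet integral gives $(1-|z|^2)D_z(b)\le\int_\DD|b'|^2dxdy\le\|b\|_\X^2$. The second equivalence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{X}]
By Theorem \ref{main} and the Hahn--Banach theorem, the bounded functionals on $\D\odot\D$ are exactly the maps $h\mapsto\E[\bar\Psi Bh]$ with $\Psi\in L^\infty(\PP)$, and the least possible $\|\Psi\|_\infty$ is comparable to the norm of the functional. Theorem \ref{known}(1) and \eqref{adjoint} then show that (1) and (2) are comparable. For (3) and (4), apply Lemmas \ref{kac} and \ref{forms} to $b_\rho$.
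\end{proof}

Item (2) is the analog of Nehari's theorem in its original form: a bounded Hankel form has a bounded symbol. The domination of (3) by (1) is the analog of the John--Nirenberg inequality. Exponential integrability on the circle does not imply membership in $BMO$, but on the space of paths it does imply membership in $\X$.

\section{Interpolation}

\begin{theorem}\label{scale}
For $1<p<\infty$ and $1\le q\le\infty$ we have
\begin{enumerate}
\item $\|h\|_{\HH^p}\sim\sup_\rho(\E|Bh_\rho|^p)^{1/p}$ for every holomorphic $h$,
\item $\frac12B\Pi$ is a bounded projection of $L^p(\PP)$ onto $B(\HH^p)$,
\item the real interpolation space $(\D\odot\D,\X)_{1-1/p,q}$ consists of the $h\in\D\odot\D$ for which $Bh$ is in the Lorentz space $L^{p,q}(\PP)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $B$ maps $\HH^p$ boundedly into $L^p(\PP)$. For $p\le2$ this follows from Theorem \ref{main}, \eqref{davis}, and reiteration.

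Suppose $p>2$. Set $a=p/2$ and let $s$ be the exponent conjugate to $a$. By reiteration $\HH^p=[\D,\X]_{1/s}$. Let $h$ have norm less than one in that space. Then $h=F(1/s)$, where $F$ is a bounded analytic $\D$-valued function on the unit strip with $\|F(it)\|_\D\le1$ and $\|F(1+it)\|_\X\le1$. Fix $\rho$ and put $b=h_\rho$.

For each $\zeta\in\T$ the function $\log D_\zeta(F(\cdot)_\rho)$ is subharmonic and bounded above on the strip. By Jensen's inequality
\[
D_\zeta(b)\le g_0(\zeta)^{1/a}g_1(\zeta)^{1/s},
\]
where $g_k(\zeta)$ is the average of $D_\zeta(F(k+it)_\rho)$ against a probability measure in $t$ which does not depend on $\zeta$. We have $\int g_0\,dm\le1$ and, by Lemma \ref{forms}, $\int|u|^2g_1\,dm\lesssim\EE(u)$ for $u\in\W$.

Let $\Gamma=\Gamma(b)$, which is bounded by a multiple of $\tau$, and let $v(\zeta)=\E_\zeta\Gamma^{a-1}$. We have $\Gamma^a=a\int_0^\tau\Gamma_t^{a-1}D_{X_t}(b)\,dt$. The Markov property, H\"older's inequality, and Lemma \ref{energy} with $\Phi=\Gamma^{a-1}$ give
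\[
\E\Gamma^a=a\int v(\zeta)D_\zeta(b)\,dm\le a\Big(\int v^sg_1\,dm\Big)^{1/s}\lesssim\EE(v^{s/2})^{1/s}\lesssim(\E\Gamma^a)^{1/s}.
\]
Hence $\E\Gamma^{p/2}\lesssim1$.

The martingale
\[
N_t=b(X_{t\wedge\tau})-b(X_0)+\int_0^{t\wedge\tau}(zb')(X_u)\,du
\]
has predictable quadratic variation $2\Gamma$ at infinity. The Burkholder--Rosenthal inequality for jump martingales \cite[Thm.\ 4.4.23]{Ap} gives
\[
\E|N_\infty|^p\lesssim\E\Gamma^{p/2}+\int|\delta b|^pdJ .
\]
The last term is $\lesssim\|b\|_\D^p\lesssim1$, by the Besov embedding $B^{1/2}_{2,2}\subset B^{1/p}_{p,p}$. The difference
\[
Bb-N_\infty=b(X_0)-b(X_\tau)+\int_0^\tau b(X_t)\,dt
\]
has $L^p$ norm $\lesssim\|b\|_{H^p}\lesssim\|b\|_\D$. Thus $\|Bh_\rho\|_p\lesssim1$, and Fatou's lemma gives the same bound for $Bh$.

Now let $p$ be arbitrary. Dilation is contractive on the endpoint spaces, hence on $\HH^p$, so the means in (1) are dominated by the norm. Since $B$ is bounded from $\HH^{p'}$ to $L^{p'}(\PP)$, Theorem \ref{known}(2) and \eqref{adjoint} show that $\Pi$ is bounded from $L^p(\PP)$ to $\HH^p$. If the means in (1) are bounded then $h\in\D\odot\D$ and $Bh_\rho\to Bh$ weakly in $L^p$. Therefore $h=\frac12\Pi Bh\in\HH^p$, with the required estimate. This proves (1) and (2).

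For (3) choose $1<p_0<p<p_1<\infty$. By \cite[Thm.\ 4.7.2]{BL} the space in (3) is $(\HH^{p_0},\HH^{p_1})_{\theta,q}$, where $1/p=(1-\theta)/p_0+\theta/p_1$. The maps $B$ and $\frac12\Pi$ exhibit that couple as a retract of $(L^{p_0},L^{p_1})$, and (3) follows.
\end{proof}

Part (2) is the analog of the theorem of M.\ Riesz on the projection of $L^p$ onto $H^p$.

\section{Coefficients and Atoms}

\subsection{Coefficients}

A sequence $\{\lambda_n\}$ is a coefficient multiplier of a space if $\sum a_nz^n\mapsto\sum\lambda_na_nz^n$ is bounded on that space. The integral means transfer all such results from the Hardy spaces.

\begin{theorem}
We have
\begin{enumerate}
\item for $1\le p<\infty$, every coefficient multiplier of $H^p$ is a coefficient multiplier of $\HH^p$,
\item every coefficient multiplier of $BMOA$ is a coefficient multiplier of $\X$.
\end{enumerate}
\end{theorem}

\begin{proof}
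The random variables $\xi_n=(n+1)\int_0^\tau(X_t\bar X_0)^ndt$ are jointly independent of the uniformly distributed point $X_0$. Hence for smooth $h=\sum a_nz^n$
\[
\E|Bh|^p=\E\,\Big\|\sum\xi_na_nz^n\Big\|_{H^p}^p .
\]
Part (1) now follows from Theorems \ref{main} and \ref{scale}. Part (2) follows from the case $p=1$ by duality.
\end{proof}

\subsection{Atoms}

For $E\subset\T$ of positive measure set
\[
\operatorname{cap}(E)=\inf\{\EE(u):u=1\text{ a.e.\ on }E\}.
\]
For open sets this is comparable to logarithmic capacity. An \emph{atom} is a function $a\in\W$ which vanishes off such a set $E$ and satisfies
\[
\|a\|_\infty\le\frac1{\operatorname{cap}(E)},\qquad\EE(a)\le\frac1{\operatorname{cap}(E)} .
\]
The proof below uses Maz'ya's method of truncation. Decompositions with a similar normalization, for preduals of spaces of Sobolev multipliers, are in \cite{OP}.

\begin{theorem}
A function $h\in H^1$ is in $\D\odot\D$ if and only if $h=\sum\lambda_ka_k$ in $L^1(m)$, where the $a_k$ are atoms and $\sum|\lambda_k|<\infty$. The infimum of $\sum|\lambda_k|$ is comparable to $\|h\|_{\D\odot\D}$.
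\end{theorem}

\begin{proof}
If $a$ is an atom and $u=1$ on $E$ then $a=au$. Hence an atomic sum can be written as $h=\sum u_kv_k$ with $\sum(\EE(u_k)+\EE(v_k))\lesssim\sum|\lambda_k|$. Set $U^2=\sum(|u_k|^2+|v_k|^2)$. In the notation of Lemma \ref{factor}, both $|\delta U|^2$ and $\kappa^2$ are at most $\sum(|\delta u_k|^2+|\delta v_k|^2)$. That lemma gives $\|h\|_{\D\odot\D}\lesssim\sum|\lambda_k|$.

Conversely, write $h=fg$ with $\EE(f)+\EE(g)\lesssim\|h\|_{\D\odot\D}$ and let $x=(f,g)$, a $\mathbb C^2$-valued function on $\T$. With $\theta(t)=\min(1,(t-1)_+)$ and $k\in\mathbb Z$, set
\[
h_k=h\,\big(\theta(2^{-k}|x|)-\theta(2^{-k-1}|x|)\big),\qquad e_k=\theta(2^{1-k}|x|).
\]
Then $h=\sum h_k$ and $|h_k|\le8\cdot4^k$. The function $h_k$ vanishes off $E_k=\{|x|>2^k\}$, and $e_k=1$ on $E_k$.

Both $2^{-k}h_k$ and $2^ke_k$ have the form $2^k\Theta(2^{-k}x)$, where $\Theta$ is a fixed Lipschitz function with $\Theta(0)=0$ whose gradient is supported in $1/2\le|x|\le4$. The dilates of that shell have bounded overlap, so $x\mapsto\{2^k\Theta(2^{-k}x)\}_k$ is a Lipschitz map into $l^2$. Hence the numbers
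\[
\lambda_k=4^{-k}\EE(h_k)+8\cdot4^k\EE(e_k)
\]
have sum $\lesssim\EE(f)+\EE(g)$. Since $\operatorname{cap}(E_k)\le\EE(e_k)$, the function $h_k/\lambda_k$ is an atom whenever $h_k\ne0$.
\end{proof}

\section{Questions}

The means of $Bh_\rho$ make sense for $p<1$. Is $h$ a product of $n$ functions in $\D$ exactly when its means of order $2/n$ are bounded? Our proof uses Davis's inequality and does not cover $n>2$.

We proved Theorem \ref{scale} only for the classical Dirichlet space. It would be interesting to know whether it holds for every $\D(\mu)$ with constants independent of $\mu$.

Every complete Pick space has a weak product with many of the properties of $H^1$. For which of those spaces is the weak product norm equivalent to an $L^1$ mean of linear functionals?

\end{document}
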